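\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newtheorem{exam}[thm]{Example}
\newtheorem{step}{Step}
\newtheorem{sstep}{Step}
\newtheorem{case}{Case}

\newcommand{\aA}{\mathcal{A}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\gG}{\mathcal{G}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\kK}{\mathcal{K}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\rR}{\mathcal{R}}
\newcommand{\uU}{\mathcal{U}}
\newcommand{\dR}{\mathbf{R}}
\newcommand{\RH}{\mathbf{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coh}{Coh}
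\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\rk}{rk}

\title[Disconnected stability spaces on ruled surfaces]{{\bf Disconnected spaces of stability conditions for admissible subcategories on ruled surfaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the space of Bridgeland stability conditions on an admissible subcategory of the derived category of a smooth projective surface can have arbitrarily many connected components. This happens in every birational class of ruled surfaces. In the rational case, the subcategory is generated by an exceptional collection of four line bundles.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Motivation}
Let $X$ be a smooth projective variety and $\kK\subset D^b\Coh(X)$ an admissible subcategory. By Bridgeland~\cite{Br2}, the numerical stability conditions on $\kK$ form a complex manifold $\Stab(\kK)$. Its connectedness has long been a basic problem, since it asks whether every stability condition can be reached from a known one by wall-crossing.

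The answer depends on $\dim X$. If $X$ is a curve, a non-zero $\kK$ is either the whole derived category or generated by a line bundle on $\PP^1$ (cf.~\cite{Okawa}), and $\Stab(\kK)$ is connected by~\cite{Br2}, \cite{Okada}, \cite{Macri}. For threefolds, Nordskova~\cite{Nord} recently found examples where it is disconnected, and Ouchi--Yoshida~\cite{OY} gave examples in every dimension at least three. This leaves dimension two:

\begin{question}\label{quest}
Let $X$ be a smooth projective surface and $\kK\subset D^b\Coh(X)$ an admissible subcategory, for instance one generated by an exceptional collection. Does $\Stab(\kK)$ have at most one connected component?
\end{question}

The known results on surfaces point to a positive answer. The stability space of an abelian surface is connected~\cite{Br3}, \cite{HMS}. The distinguished components for $\PP^2$ and for K3 surfaces of Picard number one are contractible~\cite{Li}, \cite{BB}. On any K3 surface, the autoequivalences act transitively on the components~\cite{Ouchi}.

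In this paper we answer Question~\ref{quest} in the negative. Our categories are proper subcategories of $D^b\Coh(X)$. We do not settle the special case $\kK=D^b\Coh(X)$ (cf.~Remark~\ref{rmk:whole}).

\subsection{Main result}\label{subsec:main}
Let $C$ be a smooth projective curve and $T=\{t_1,\dots,t_m\}\subset C$ a set of $m\ge2$ points. We consider the morphisms
\begin{align*}
f\colon X\to C\times\PP^1,\qquad \pi\colon X\to C,
\end{align*}
where $f$ is the blow-up at the $3m$ points of $T\times\{0,1,\infty\}$ and $\pi$ is the projection. Let $E$ be the sum of the exceptional curves, $H$ the pull-back of $\oO_{\PP^1}(1)$, and $L:=H(-E)$. Our category is
\begin{align}\label{def:K}
\kK:=\langle \pi^*D^b\Coh(C),\ L\otimes\pi^*D^b\Coh(C)\rangle\subset D^b\Coh(X).
\end{align}
If the blown-up points lay on distinct fibers, the same formula would give the derived category of an elementary transform of $C\times\PP^1$. So $\kK$ is a degeneration of the derived category of a $\PP^1$-bundle over $C$.

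\begin{thm}{\bf (Proposition~\ref{prop:stab}, Proposition~\ref{prop:separate})}\label{thm:main}
Suppose that $(t_1,\dots,t_m)\in C^m$ is very general. Then $\kK$ is admissible, and there are stability conditions
\begin{align*}
\sigma_n\in\Stab(\kK),\qquad n=(n_1,\dots,n_m)\in\ZZ_{\ge0}^m
\end{align*}
with the following property. If $\sigma_n$ and $\sigma_{n'}$ lie in the same connected component, then for all $i,j$ we have
\begin{align*}
n_i=n_j\quad\Longleftrightarrow\quad n'_i=n'_j.
\end{align*}
In particular, $\Stab(\kK)$ has at least as many connected components as there are partitions of a set with $m$ elements.
\end{thm}

All of our stability conditions satisfy the support property for the full numerical Grothendieck group of $\kK$, which has rank four for every $m$. The smallest case is the following:

\begin{exam}\label{exam}
Let $X$ be the blow-up of $\PP^1\times\PP^1$ at the six points of $\{0,\infty\}\times\{0,1,\infty\}$, and let $F$ be a fiber of $\pi$. Then $\kK$ is generated by the exceptional collection
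\begin{align}\label{four}
\oO_X,\quad \oO_X(F),\quad L,\quad L(F).
\end{align}
Any two pairs of distinct points of $\PP^1$ differ by an automorphism. So Theorem~\ref{thm:main} applies, and $\Stab(\kK)$ is disconnected.
\end{exam}

Letting $C$ and $m$ vary, we obtain:

\begin{cor}\label{cor}
For any $N\ge1$, every surface of Kodaira dimension $-\infty$ is birational to a smooth projective surface with an admissible subcategory $\kK$ such that $\Stab(\kK)$ has at least $N$ connected components. For rational surfaces, $\kK$ can be taken to be generated by four line bundles which are part of a full exceptional collection.
\end{cor}

Thus two is the smallest dimension in which an admissible subcategory has a disconnected space of stability conditions.

\subsection{Technical ingredients}
The components are separated by a symmetry argument. If a symmetry of $\kK$ acts trivially on the numerical Grothendieck group, its fixed locus in $\Stab(\kK)$ is a union of components. So the task is to construct a stability condition which breaks such a symmetry.

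In~\cite{Nord} and~\cite{OY}, this is done by twisting along one of several mutually orthogonal spherical objects with the same numerical class. Such objects exist only on varieties of odd dimension. In our category, the singular fibers of $\pi$ carry mutually orthogonal objects $N_1,\dots,N_m$ with the same numerical class. They are not spherical, even in $\kK$ (cf.~Remark~\ref{rmk:N}), so no spherical twist is available to move them.

We move them by changing the t-structure locally over $C$. We find a rank two bundle $Q\in\kK$ which is orthogonal to every $N_i$, and mutate $\oO_X$ with respect to $Q$ repeatedly. Each mutation shifts all of the $N_i$ at once. The key observation is that, after an even number of mutations, the result agrees with $\oO_X$ over a dense open subset of $C$, up to copies of $Q$. We can therefore mutate $2n_i$ times near the $i$-th singular fiber and glue the results. The glued object defines a heart containing $N_i[-2n_i]$ for each $i$, together with an exact functor from this heart to $\Coh(C)$. The Harder--Narasimhan property and the support property then reduce to slope estimates on the curve.

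\subsection{Relation to existing works}
The symmetry argument for stability spaces is due to Nordskova~\cite{Nord}, and the use of field automorphisms as symmetries is due to Ouchi--Yoshida~\cite{OY}. An earlier argument of the same kind, for silting objects of finite dimensional algebras, appears in Dugas~\cite{Dugas}. Disconnected stability spaces are also known for certain quotient categories~\cite{MP}.

Chang--Haiden--Schroll~\cite{CHS} found gentle algebras for which the braid group action on full exceptional collections is not transitive. Our category is related to their examples, in that it is glued from two copies of $D^b\Coh(C)$ along a complex with torsion. A purely torsion gluing cannot occur on a surface, since the skew part of its Euler form has rank four, while on a surface this rank is at most two (cf.~\cite{BR}). Our gluing complex also has a locally free part of rank two.

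The construction combines several known tools. These are the universal extensions of Hille--Perling~\cite{HP}, the silting mutation of Aihara--Iyama~\cite{AI}, and Van den Bergh's description~\cite{VdB} of Bridgeland's perverse t-structures~\cite{Br1} by relative projective generators. The slope estimate in Lemma~\ref{lem:estimate} is a variant of Simpson's estimate for modules over sheaves of algebras~\cite{Simpson}.

\subsection{Plan of the paper}
Section~\ref{sec:back} collects the facts on stability conditions and t-structures which we use. In Section~\ref{sec:const} we construct the hearts $\aA_n\subset\kK$. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. The proofs of two propositions from Section~\ref{sec:const} are deferred to Section~\ref{sec:tech}.

\subsection{Notation and convention}
Varieties are irreducible and defined over $\CC$. Tensor products of complexes are derived. The morphism $\pi$ is flat, so $\pi^*$ is exact. For an open subset $U\subset C$, we write $X_U=\pi^{-1}(U)$, and ``over $U$'' means after restriction to $X_U$.

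For $A\in D^b\Coh(X)$ and $B\in D\QCoh(X)$, we set
\begin{align*}
\RH(A,B):=\dR\pi_*\dR\hH om(A,B)\in D\QCoh(C).
\end{align*}
The functor $\RH(A,-)$ is right adjoint to $A\otimes\pi^*(-)$. It commutes with direct sums and with restriction to open subsets of $C$, and it satisfies
\begin{align*}
\RH(A,B\otimes\pi^*M)\cong\RH(A,B)\otimes M.
\end{align*}
The symbols $D^{\le a}$, $D^{\ge a}$, $\tau_{\le a}$, $\tau_{\ge a}$ and $\hH^a$ refer to the standard t-structure on $D\QCoh(C)$. We call a complex a sheaf if its cohomology is concentrated in degree zero.

\section{Background}\label{sec:back}
\subsection{Bridgeland stability conditions}
Let $\kK$ be an admissible subcategory of the derived category of a smooth projective variety. Its numerical Grothendieck group $N(\kK)$ is the quotient of $K_0(\kK)$ by the classes $\gamma$ such that $\chi(B,\gamma)=0$ for all $B\in\kK$. We fix a norm $\lVert\ast\rVert$ on $N(\kK)_{\mathbb R}$.

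\begin{defi}\emph{(\cite{Br2})}\label{def:stab}
A stability condition on $\kK$ consists of the heart $\aA$ of a bounded t-structure and a homomorphism $Z\colon N(\kK)\to\CC$ with the following properties.
\begin{itemize}
\item Every non-zero $A\in\aA$ satisfies $Z(A)\neq0$ and $\arg Z(A)\in(0,\pi]$. We call $A$ semistable if no non-zero subobject has a larger argument.
\item (Harder--Narasimhan property) Every object of $\aA$ has a finite filtration whose factors are semistable with decreasing arguments.
\item (Support property) There is $K>0$ such that $\lVert A\rVert\le K\lvert Z(A)\rvert$ for every semistable $A$.
\end{itemize}
\end{defi}

We denote the set of stability conditions by $\Stab(\kK)$.

\begin{thm}\emph{(\cite{Br2}, \cite{Bayer})}\label{thm:def}
The set $\Stab(\kK)$ has a natural Hausdorff topology for which the map
\begin{align*}
\Pi\colon\Stab(\kK)\to\Hom(N(\kK),\CC),\qquad (Z,\aA)\mapsto Z
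\end{align*}
is a local homeomorphism.
\end{thm}

\subsection{Numerically trivial symmetries}
Let $\Phi$ be an exact autoequivalence of $\kK$, not necessarily $\CC$-linear, which induces the identity on $N(\kK)$. It acts on $\Stab(\kK)$ by
\begin{align*}
\Phi(Z,\aA)=(Z,\Phi(\aA)).
\end{align*}
The topology is defined in terms of the phases and masses of Harder--Narasimhan factors, so this action is a homeomorphism.

\begin{lem}\emph{(cf.~\cite{Nord}, \cite{OY})}\label{lem:fix}
The fixed locus of $\Phi$ is open and closed in $\Stab(\kK)$.
\end{lem}
\begin{proof}
It is closed because $\Stab(\kK)$ is Hausdorff. Let $\sigma$ be a fixed point and $\Omega$ an open neighborhood of $\sigma$ on which $\Pi$ is injective. Since $\Pi\circ\Phi=\Pi$, every point of $\Omega\cap\Phi^{-1}(\Omega)$ is fixed.
\end{proof}

\subsection{Generating t-structures}
We use the following existence theorem for truncations.

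\begin{thm}\emph{(\cite[Proposition~3.2]{AJS})}\label{thm:AJS}
Let $S$ be a set of objects of $D\QCoh(X)$. Let $\uU$ be the smallest full subcategory which contains $S$ and is closed under the shift $[1]$, extensions and arbitrary direct sums. Then every $A\in D\QCoh(X)$ fits into a distinguished triangle
\begin{align*}
A'\to A\to A''
\end{align*}
with $A'\in\uU$ and $\Hom(\uU,A'')=0$.
\end{thm}

\section{Construction of t-structures}\label{sec:const}
From now on, we use the notation of Subsection~\ref{subsec:main}. Until Subsection~\ref{subsec:sym}, the points $t_1,\dots,t_m$ are only assumed to be distinct. We also regard $T$ as a reduced divisor.

\subsection{The category $\kK$}
\begin{lem}\label{lem:hom}
We have $\RH(\oO_X,\oO_X)\cong\RH(L,L)\cong\oO_C$ and $\RH(L,\oO_X)=0$. The only non-zero cohomology sheaves of $\RH(\oO_X,L)$ are
\begin{align*}
\hH^0\RH(\oO_X,L)\cong\oO_C(-T)^{\oplus2},\qquad \hH^1\RH(\oO_X,L)\cong\oO_T.
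\end{align*}
\end{lem}
\begin{proof}
Both $\dR f_*\oO_X$ and $\dR f_*\oO_X(E)$ are isomorphic to $\oO_{C\times\PP^1}$. This gives the first assertion. The object $\dR f_*\oO_X(-E)$ is the ideal sheaf of $T\times\{0,1,\infty\}$, so there is a distinguished triangle
\begin{align*}
\RH(\oO_X,L)\to H^0(\PP^1,\oO(1))\otimes\oO_C\to\oO_T^{\oplus3}.
\end{align*}
On the fiber at $t_i$, the second map evaluates linear forms at $0,1,\infty$. This is an injection $\CC^2\to\CC^3$, and the second assertion follows.
\end{proof}

By Lemma~\ref{lem:hom}, the functors $\pi^*$ and $L\otimes\pi^*(-)$ are fully faithful with semiorthogonal images, on both the bounded and the unbounded derived categories. On the bounded categories they have both adjoints. Hence (\ref{def:K}) is admissible.

Let $\widehat\kK\subset D\QCoh(X)$ consist of the objects $A$ which fit into a distinguished triangle
\begin{align}\label{tri:K}
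L\otimes\pi^*M_1\to A\to\pi^*M_0
\end{align}
with $M_0,M_1\in D\QCoh(C)$. It is a triangulated subcategory closed under direct sums. The subcategory $\kK$ is given by the condition $M_0,M_1\in D^b\Coh(C)$.

\begin{lem}\label{lem:K}
(i) An object $A\in\widehat\kK$ is zero (resp.~lies in $\kK$) if and only if $\RH(\oO_X,A)$ and $\RH(L,A)$ are both zero (resp.~both lie in $D^b\Coh(C)$).

(ii) Let $A\in D\QCoh(X)$. Suppose that $C$ has an open covering such that, over each member, $A$ is isomorphic to an object of $\kK$. Then $A\in\kK$.

(iii) Let $r_0,d_0$ be the rank and degree of $\RH(\oO_X,-)$, and $r_1,d_1$ those of $\RH(L,-)$. They give an isomorphism
\begin{align*}
v=(r_0,d_0,r_1,d_1)\colon N(\kK)\stackrel{\sim}{\to}\ZZ^4.
\end{align*}
\end{lem}
\begin{proof}
From (\ref{tri:K}) we obtain $M_1\cong\RH(L,A)$ and a distinguished triangle
\begin{align}\label{tri:M}
\RH(\oO_X,L)\otimes M_1\to\RH(\oO_X,A)\to M_0.
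\end{align}
This proves (i).

For any $A\in D\QCoh(X)$, take the cones of the adjunction morphisms
\begin{align*}
A_1&=\Cone(L\otimes\pi^*\RH(L,A)\to A),\\
A_2&=\Cone(\pi^*\RH(\oO_X,A_1)\to A_1).
\end{align*}
Then $A\in\widehat\kK$ if and only if $A_2=0$. This condition is local on $C$, and so are the conditions in (i). This proves (ii).

The group $K_0(\kK)$ is generated by the classes of $\pi^*M$ and $L\otimes\pi^*M$ for $M\in D^b\Coh(C)$. By adjunction and Riemann--Roch on $C$, a class is numerically trivial exactly when $v$ vanishes on it. The ranks and degrees of $M_0$ and $M_1$ are arbitrary, so (\ref{tri:M}) shows that $v$ is surjective.
\end{proof}

\begin{rmk}\label{rmk:full}
Let $E_p$ run over the exceptional curves of $f$. Orlov's formulas~\cite{Orlov} and the sequence $0\to L\to H\to\oO_E\to0$ give a semiorthogonal decomposition
\begin{align*}
D^b\Coh(X)=\langle\pi^*D^b\Coh(C),\ \{\oO_{E_p}\}_p,\ L\otimes\pi^*D^b\Coh(C)\rangle.
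\end{align*}
Mutating the $\oO_{E_p}$ to the left, we see that $\kK^\perp$ is generated by an exceptional collection of length $3m$. In particular, for $C=\PP^1$ the collection (\ref{four}) extends to a full exceptional collection.
\end{rmk}

\subsection{Relative silting objects}
\begin{defi}\label{def:silt}
An object $G\in\kK$ is called silting over $C$ if the following conditions hold.
\begin{itemize}
\item[(S1)] We have $\RH(G,G)\in D^{\le0}$.
\item[(S2)] Each point of $C$ has an open neighborhood $U$ such that $\oO_{X_U}$ and $L|_{X_U}$ lie in the thick subcategory of $D^b\Coh(X_U)$ generated by $G|_{X_U}$.
\end{itemize}
\end{defi}

\begin{prop}\label{prop:tst}
Let $G$ be silting over $C$, and set $J=\RH(G,-)$. Then
\begin{align*}
\kK^{\le0}=\{A\in\kK: J(A)\in D^{\le0}\},\quad
\kK^{\ge0}=\{A\in\kK: J(A)\in D^{\ge0}\}
\end{align*}
form a bounded t-structure on $\kK$. On its heart $\aA_G$, the functor
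\begin{align*}
J\colon\aA_G\to\Coh(C)
\end{align*}
is exact and sends non-zero objects to non-zero sheaves.
\end{prop}
\begin{proof}
See Subsection~\ref{subsec:pf1}.
\end{proof}

\subsection{The bundle $Q$ and the mutations of $\oO_X$}
Since $C$ is a curve, the Leray spectral sequence gives a surjection
\begin{align*}
H^1(X,L)\twoheadrightarrow H^0(C,R^1\pi_*L)\cong H^0(C,\oO_T).
\end{align*}
We choose a class $e\in H^1(X,L)$ whose image is non-zero at every $t_i$. It defines an extension
\begin{align}\label{ext:Q}
0\to L\to Q\to\oO_X\to0.
\end{align}

\begin{lem}\label{lem:Q}
The complex $\RH(\oO_X,Q)$ is a sheaf, $\RH(Q,\oO_X)\cong\oO_C$, and $\RH(Q,Q)$ is a locally free sheaf.
\end{lem}
\begin{proof}
Applying $\RH(\oO_X,-)$ to (\ref{ext:Q}), we get the connecting map $\oO_C\to\oO_T$ defined by $e$. It is surjective, so $\RH(\oO_X,Q)$ is a sheaf. Since $\RH(L,\oO_X)=0$, both $\RH(Q,\oO_X)$ and $\RH(L,Q)$ are isomorphic to $\oO_C$. The distinguished triangle
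\begin{align*}
\RH(\oO_X,Q)\to\RH(Q,Q)\to\RH(L,Q)
\end{align*}
now shows that $\RH(Q,Q)$ is the sheaf $\pi_*(Q^\vee\otimes Q)$. This sheaf is torsion free, hence locally free.
\end{proof}

We set $P_0=\oO_X$. Given $P_k\in\kK$, we set $W_k=\RH(Q,P_k)$ and define $P_{k+1}\in\kK$ by the distinguished triangle
\begin{align}\label{tri:P}
P_{k+1}\to Q\otimes\pi^*W_k\to P_k,
\end{align}
where the second arrow is the adjunction morphism.

\begin{lem}\label{lem:P}
For every $k\ge0$, the complex $W_k$ is a locally free sheaf, and $Q\oplus P_k$ is silting over $C$.
\end{lem}
\begin{proof}
We argue by induction on $k$. The case $k=0$ follows from Lemma~\ref{lem:Q} and (\ref{ext:Q}). Assume the result for $k$.

Applying $\RH(Q,-)$ to (\ref{tri:P}) gives the distinguished triangle
\begin{align}\label{tri:W}
W_{k+1}\to\RH(Q,Q)\otimes W_k\to W_k.
\end{align}
The second arrow is split by the unit of the adjunction. So $W_{k+1}$ is a locally free sheaf.

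The triangle (\ref{tri:P}) also gives the distinguished triangles
\begin{gather*}
W_k^\vee\otimes\RH(Q,Q)\to\RH(P_{k+1},Q)\to\RH(P_k,Q)[1],\\
\RH(P_k,P_k)[-1]\to\RH(P_k,P_{k+1})\to\RH(P_k,Q)\otimes W_k,\\
W_k^\vee\otimes W_{k+1}\to\RH(P_{k+1},P_{k+1})\to\RH(P_k,P_{k+1})[1].
\end{gather*}
The first shows that $\RH(P_{k+1},Q)\in D^{\le0}$, and the second shows that $\RH(P_k,P_{k+1})\in D^{\le1}$. The third then gives $\RH(P_{k+1},P_{k+1})\in D^{\le0}$. Hence (S1) holds for $Q\oplus P_{k+1}$.

Over an open subset on which $W_k$ is trivial, $P_k$ is the cone of a morphism from $P_{k+1}$ to a direct sum of copies of $Q$. So (S2) for $Q\oplus P_k$ implies (S2) for $Q\oplus P_{k+1}$.
\end{proof}

\subsection{The hearts $\aA_n$}
The next proposition allows us to choose the number of mutations independently at each singular fiber, provided that it is even.

\begin{prop}\label{prop:glue}
For any $n\in\ZZ_{\ge0}^m$, there are integers $a_1,\dots,a_m,b\ge0$ and an object $R_n\in\kK$ such that
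\begin{itemize}
\item $R_n\cong\oO_X\oplus Q^{\oplus b}$ over $C\setminus T$, and
\item $R_n\cong P_{2n_i}\oplus Q^{\oplus a_i}$ over an open neighborhood of $t_i$, for each $i$.
\end{itemize}
\end{prop}
\begin{proof}
See Subsection~\ref{subsec:pf2}.
\end{proof}

The conditions (S1) and (S2) are local on $C$. So by Lemma~\ref{lem:P}, the object
\begin{align*}
G_n:=Q\oplus R_n
\end{align*}
is silting over $C$. We define $\aA_n:=\aA_{G_n}$ by Proposition~\ref{prop:tst}.

\begin{lem}\label{lem:heart}
An object $A\in\kK$ lies in $\aA_n$ if and only if $\RH(Q,A)$ is a sheaf and, for each $i$, the complex $\RH(P_{2n_i},A)$ is a sheaf near $t_i$.
\end{lem}
\begin{proof}
By definition, $A\in\aA_n$ means that $\RH(Q,A)$ and $\RH(R_n,A)$ are sheaves. Near $t_i$, this is the stated condition. Over an affine open subset of $C\setminus T$, the sequence (\ref{ext:Q}) splits by Lemma~\ref{lem:hom}. There $R_n$ is a direct summand of $Q^{\oplus(b+1)}$, so the condition on $\RH(Q,A)$ implies the condition on $\RH(R_n,A)$.
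\end{proof}

We now show that these hearts are pairwise distinct.

\begin{lem}\label{lem:N}
For each $i$, there is an object $N_i\in\kK$ such that
\begin{align*}
\RH(Q,N_i)=0,\qquad \RH(P_k,N_i)\cong\oO_{t_i}[k]\quad(k\ge0).
\end{align*}
\end{lem}
\begin{proof}
Set $B=L\otimes\pi^*\oO_{t_i}[1]$. Then
\begin{align*}
\RH(L,B)\cong\oO_{t_i}[1],\qquad \RH(\oO_X,B)\cong\RH(\oO_X,L)[1]\otimes\oO_{t_i}.
\end{align*}
By Lemma~\ref{lem:hom}, the second complex lies in $D^{\le0}$, and its $\hH^0$ is $\oO_{t_i}$. Composition with $e\colon\oO_X\to L[1]$ induces a map
\begin{align}\label{map:e}
\hH^{-1}\RH(L,B)\to\hH^0\RH(\oO_X,B).
\end{align}
Up to sign, this is the fiber at $t_i$ of the surjection $\oO_C\to\oO_T$ defined by $e$. Hence (\ref{map:e}) is an isomorphism.

Let $M=\tau_{\le-1}\RH(\oO_X,B)$, and let $N_i$ be the cone of the morphism $\pi^*M\to B$ given by adjunction. Since $\RH(L,\pi^*M)=0$ and $\RH(\oO_X,\pi^*M)\cong M$, the morphism $B\to N_i$ induces isomorphisms
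\begin{align*}
\RH(L,N_i)&\cong\RH(L,B)\cong\oO_{t_i}[1],\\
\RH(\oO_X,N_i)&\cong\hH^0\RH(\oO_X,B)\cong\oO_{t_i}.
\end{align*}
By the naturality of (\ref{map:e}), composition with $e$ gives an isomorphism $\RH(L,N_i)\to\RH(\oO_X,N_i)[1]$. Therefore $\RH(Q,N_i)=0$. The triangle (\ref{tri:P}) now gives $\RH(P_{k+1},N_i)\cong\RH(P_k,N_i)[1]$, and the last assertion follows by induction.
\end{proof}

\begin{cor}\label{cor:distinct}
We have $N_i[-2n_i]\in\aA_n$ for all $i$. In particular, $\aA_n=\aA_{n'}$ implies $n=n'$.
\end{cor}
\begin{proof}
The first assertion follows from Lemma~\ref{lem:heart} and Lemma~\ref{lem:N}. The second holds because a heart contains at most one shift of a non-zero object.
\end{proof}

\begin{rmk}\label{rmk:N}
All the $N_i$ have the same class $v(N_i)=(0,1,0,-1)$. So the heart of a stability condition cannot contain both $N_i$ and an odd shift of $N_j$. This is why only even numbers of mutations appear.

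For a smooth fiber $F$, this class is that of $\oO_F\oplus\oO_F(-1)$. Hence $\chi(\oO_X,N_i)=1$ and $\chi(N_i,\oO_X)=-3$. It follows that the Serre functor of $\kK$ does not send $N_i$ to a shift of itself, so $N_i$ is not spherical in $\kK$.
\end{rmk}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
\subsection{Central charges}
We fix $n\in\ZZ_{\ge0}^m$ and write
\begin{align*}
J_1=\RH(Q,-),\qquad J_2=\RH(R_n,-),\qquad J=J_1\oplus J_2.
\end{align*}
For $A\in\kK$, the rank and the degree of $J_1(A)$ are linear combinations of the numbers $\chi(Q\otimes\pi^*M,A)$ with $M\in\Coh(C)$. The same holds for $J_2$, with $R_n$ in place of $Q$. So these ranks and degrees depend only on the class of $A$ in $N(\kK)$.

\begin{lem}\label{lem:norm}
The four linear functions $\rk J_1$, $\deg J_1$, $\rk J_2$, $\deg J_2$ have no common zero in $N(\kK)_{\mathbb R}$ other than $0$.
\end{lem}
\begin{proof}
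Let $\gamma$ be a common zero. By (\ref{ext:Q}) and the description of $R_n$ over $C\setminus T$, we have
\begin{align*}
\rk J_1=r_0+r_1,\qquad \rk J_2=r_0+b(r_0+r_1).
\end{align*}
Hence $r_0(\gamma)=r_1(\gamma)=0$. Take a point $t\in C\setminus T$. Since
\begin{align*}
v(\pi^*\oO_t)=(0,1,0,0),\qquad v(L\otimes\pi^*\oO_t)=(0,2,0,1),
\end{align*}
the class $\gamma$ lies in the span of these two objects. They are supported over $C\setminus T$, so on their span we have
\begin{align*}
\deg J_1=d_0+d_1,\qquad \deg J_2=d_0+b(d_0+d_1).
\end{align*}
Hence $d_0(\gamma)=d_1(\gamma)=0$, and $\gamma=0$ by Lemma~\ref{lem:K}~(iii).
\end{proof}

We define
\begin{align*}
Z_n(A):=-\deg J(A)+\sqrt{-1}\,\rk J(A),\qquad \sigma_n:=(Z_n,\aA_n).
\end{align*}

\begin{lem}\label{lem:HN}
The pair $\sigma_n$ has the first two properties in Definition~\ref{def:stab}.
\end{lem}
\begin{proof}
For a non-zero $A\in\aA_n$, the sheaf $J(A)$ is non-zero. So it has positive rank, or it has rank zero and positive degree. This gives the first property.

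Since $J$ is exact and detects non-zero objects, $\aA_n$ is noetherian. By~\cite[Proposition~2.4]{Br2}, it remains to exclude an infinite chain $A_1\supset A_2\supset\cdots$ of non-zero objects along which $\arg Z_n$ strictly increases. In such a chain, $\rk J(A_j)$ is eventually constant. From then on $J(A_j/A_{j+1})$ is a torsion sheaf, so $\arg Z_n(A_{j+1})\le\arg Z_n(A_j)$. This is a contradiction.
\end{proof}

\subsection{The support property}
Let $\rR=\hH^0\RH(G_n,G_n)$. We choose a line bundle $M$ on $C$ of degree $c>0$ and a surjection
\begin{align}\label{surj:R}
(M^{-1})^{\oplus s}\twoheadrightarrow\rR.
\end{align}

\begin{lem}\label{lem:estimate}
For every $Z_n$-semistable $A\in\aA_n$ and $j=1,2$, we have
\begin{align*}
0\le\rk J_j(A)\le\lvert Z_n(A)\rvert,\qquad
\lvert\deg J_j(A)\rvert\le(1+c)\lvert Z_n(A)\rvert.
\end{align*}
\end{lem}
\begin{proof}
Write $\fF=J(A)$, which is the direct sum of the sheaves $J_1(A)$ and $J_2(A)$. The bound on the ranks is clear.

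We first attach a subobject of $A$ to each coherent subsheaf $\gG\subset\fF$. By adjunction, the inclusion gives a morphism $G_n\otimes\pi^*\gG\to A$. Its source lies in $\kK^{\le0}$ by (S1), so the morphism factors through the zeroth cohomology of the source with respect to $\aA_n$. Let $A_\gG\subset A$ be the image of this cohomology object. Since $J$ is t-exact, $J(A_\gG)$ is the image of a map
\begin{align*}
\hH^0\bigl(\RH(G_n,G_n)\otimes\gG\bigr)=\hH^0(\rR\otimes\gG)\to\fF.
\end{align*}
The composition of this map with the unit $\gG\to\hH^0(\rR\otimes\gG)$ is the inclusion of $\gG$. Together with (\ref{surj:R}), this shows that
\begin{align}\label{sub}
\gG\subset J(A_\gG),\qquad (M^{-1}\otimes\gG)^{\oplus s}\twoheadrightarrow J(A_\gG).
\end{align}
We now distinguish two cases.

\begin{case}
$\rk\fF=0$.
\end{case}
Both $J_j(A)$ are torsion sheaves, so $0\le\deg J_j(A)\le\deg\fF=\lvert Z_n(A)\rvert$.

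\begin{case}
$r:=\rk\fF>0$.
\end{case}
Suppose that the torsion subsheaf $\gG$ of $\fF$ is non-zero. By (\ref{sub}), the sheaf $J(A_\gG)$ is non-zero and torsion, so $A_\gG$ destabilizes $A$. Hence $\fF$ is locally free.

Let $\mu=\deg\fF/r$. Let $\gG\subset\fF$ be the first step of the Harder--Narasimhan filtration of the vector bundle $\fF$, and $\mu_{\max}$ its slope. By (\ref{sub}), $J(A_\gG)$ is a non-zero locally free quotient of a semistable bundle of slope $\mu_{\max}-c$. So its slope is at least $\mu_{\max}-c$. Its slope is at most $\mu$, because $A$ is semistable. Therefore
\begin{align*}
\mu_{\max}\le\mu+c.
\end{align*}
Put $\rho_j=\rk J_j(A)$. We obtain $\deg J_j(A)-\mu\rho_j\le c\rho_j\le cr$ for $j=1,2$. The two left hand sides add up to zero, so each has absolute value at most $cr$. Hence
\begin{align*}
\lvert\deg J_j(A)\rvert\le\lvert\deg\fF\rvert+cr\le(1+c)\lvert Z_n(A)\rvert,
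\end{align*}
as required.
\end{proof}

\begin{prop}\label{prop:stab}
For every $n\in\ZZ_{\ge0}^m$, we have $\sigma_n\in\Stab(\kK)$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:norm}, the maximum of the absolute values of $\rk J_j$ and $\deg J_j$ for $j=1,2$ is a norm on $N(\kK)_{\mathbb R}$. Lemma~\ref{lem:estimate} is the support property for this norm. The other properties are given by Lemma~\ref{lem:HN}.
\end{proof}

\subsection{Symmetries exchanging the singular fibers}\label{subsec:sym}
Choose a countable algebraically closed subfield $\Bbbk\subset\CC$ and a curve $C_\Bbbk$ over $\Bbbk$ whose base change to $\CC$ is $C$. We now assume that $(t_1,\dots,t_m)$ lies on no proper closed subvariety of $C^m$ defined over $\Bbbk$. There are only countably many such subvarieties, so this holds for a very general point.

\begin{lem}\label{lem:sym}
For each transposition $w$ of $\{1,\dots,m\}$, there is an exact autoequivalence $\Phi_w$ of $\kK$ which induces the identity on $N(\kK)$ and satisfies
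\begin{align*}
\Phi_w(\aA_n)=\aA_{w(n)}\qquad\text{for all } n\in\ZZ_{\ge0}^m.
\end{align*}
Here $w(n)=(n_{w(1)},\dots,n_{w(m)})$.
\end{lem}
\begin{proof}
The point $(t_1,\dots,t_m)$ defines an embedding of the function field of $C_\Bbbk^m$ into $\CC$. The transposition $w$ acts on this field. Every automorphism of a subfield of $\CC$ extends to $\CC$, so we obtain an automorphism of $\CC$ over $\Bbbk$. By base change, it induces an automorphism $g_C$ of the scheme $C$ with $g_C(t_i)=t_{w(i)}$. It also induces an automorphism of $C\times\PP^1$, which preserves $T\times\{0,1,\infty\}$ and the pull-back of $\oO_{\PP^1}(1)$. This lifts to an automorphism $g$ of the scheme $X$ with
\begin{align*}
\pi\circ g=g_C\circ\pi,\qquad g_*L\cong L.
\end{align*}
Hence $g_*$ restricts to an exact autoequivalence $\Phi_w$ of $\kK$, and
\begin{align}\label{equiv}
\RH(g_*A,g_*B)\cong g_{C*}\RH(A,B).
\end{align}
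The functor $g_{C*}$ preserves ranks and Euler characteristics, hence degrees. By Lemma~\ref{lem:K}~(iii), $\Phi_w$ induces the identity on $N(\kK)$.

The bundle $g_*Q$ is again an extension of $\oO_X$ by $L$ whose class is non-zero at each point of $T$. Let $U\subset C$ be an affine open subset containing at most one point of $T$. Then
\begin{align*}
\Ext^1_{X_U}(\oO_{X_U},L|_{X_U})\cong H^0(U,\oO_T)
\end{align*}
has dimension at most one, so $g_*Q\cong Q$ over $U$. The construction (\ref{tri:P}) commutes with restriction to $X_U$ and with $g_*$. By induction on $k$, it follows that $g_*P_k\cong P_k$ over $U$ for all $k$.

Such open subsets cover $C$. By (\ref{equiv}), the complex $\RH(Q,g_*A)$ is therefore a sheaf if and only if $\RH(Q,A)$ is. Similarly, $\RH(P_k,g_*A)$ is a sheaf near $t_{w(i)}$ if and only if $\RH(P_k,A)$ is a sheaf near $t_i$. Lemma~\ref{lem:heart} now gives $\Phi_w(\aA_n)=\aA_{w(n)}$.
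\end{proof}

\subsection{Connected components}
\begin{prop}\label{prop:separate}
If $\sigma_n$ and $\sigma_{n'}$ lie in the same connected component of $\Stab(\kK)$, then for all $i\neq j$ we have $n_i=n_j$ if and only if $n'_i=n'_j$.
\end{prop}
\begin{proof}
Let $w$ be the transposition of $i$ and $j$. By Lemma~\ref{lem:sym}, we have
\begin{align*}
\Phi_w(\sigma_n)=(Z_n,\aA_{w(n)}).
\end{align*}
By Corollary~\ref{cor:distinct}, this equals $\sigma_n$ if and only if $n_i=n_j$. The same holds for $n'$. By Lemma~\ref{lem:fix}, two points of one component are either both fixed by $\Phi_w$ or both moved by it.
\end{proof}

Every partition of $\{1,\dots,m\}$ is the partition into level sets of some $n\in\ZZ_{\ge0}^m$. This completes the proof of Theorem~\ref{thm:main}. Every surface of Kodaira dimension $-\infty$ is birational to $C\times\PP^1$ for some curve $C$, so Corollary~\ref{cor} follows from Theorem~\ref{thm:main} and Remark~\ref{rmk:full}.

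\begin{rmk}
Let $C=\PP^1$. Each $\Phi_w$ fixes the line bundles (\ref{four}) up to isomorphism, hence also every collection obtained from them by mutations and shifts. So it fixes any stability condition whose heart is the extension closure of such a collection. If $n$ is not constant, $\sigma_n$ therefore cannot be deformed to any of these stability conditions.
\end{rmk}

\begin{rmk}\label{rmk:whole}
The automorphism $g$ in Lemma~\ref{lem:sym} permutes the exceptional curves of $f$, so it acts non-trivially on the numerical Grothendieck group of $X$. Thus Lemma~\ref{lem:fix} does not apply to $D^b\Coh(X)$, and our argument gives no information on the connectedness of its stability space.
\end{rmk}

\section{Some technical results}\label{sec:tech}
\subsection{Proof of Proposition~\ref{prop:tst}}\label{subsec:pf1}
\begin{proof}
The proof has three steps.

\begin{step}\label{step:cons}
Let $A\in\widehat\kK$. If $J(A)=0$, then $A=0$. If $J(A)\in D^b\Coh(C)$, then $A\in\kK$.
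\end{step}
Let $U\subset C$ be an open subset as in (S2). Consider the objects $B\in D^b\Coh(X_U)$ for which $\dR\pi_*\dR\hH om(B,A|_{X_U})$ is zero (resp.~bounded with coherent cohomology). They form a thick subcategory, which contains $G|_{X_U}$ by assumption. So it contains $\oO_{X_U}$ and $L|_{X_U}$. Finitely many such $U$ cover $C$, and the claim follows from Lemma~\ref{lem:K}~(i).

\begin{step}
Construction of the truncations.
\end{step}
We apply Theorem~\ref{thm:AJS} to the objects $G\otimes\pi^*M$, where $M$ runs over the line bundles on $C$. The resulting subcategory $\uU$ is contained in $\widehat\kK$. The functor $J$ commutes with direct sums, and
\begin{align*}
J(G\otimes\pi^*M)\cong\RH(G,G)\otimes M\in D^{\le0}
\end{align*}
by (S1). Hence $J(\uU)\subset D^{\le0}$.

For $A\in\kK$, take the distinguished triangle
\begin{align}\label{tri:trunc}
A'\to A\to A''
\end{align}
with $A'\in\uU$ and $\Hom(\uU,A'')=0$. All three terms lie in $\widehat\kK$. By adjunction, we have
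\begin{align}\label{vanish}
\Hom(M[k],J(A''))=0
\end{align}
for every line bundle $M$ and every $k\ge0$.

We claim that $J(A'')\in D^{\ge1}$. Represent $J(A'')$ by a complex of quasi-coherent sheaves. Its sheaf of cocycles in degree $-k$ is a quotient of a direct sum of line bundles. If $\hH^{-k}J(A'')\neq0$ for some $k\ge0$, one of these line bundles gives a morphism $M[k]\to J(A'')$ which is non-zero on cohomology. This contradicts (\ref{vanish}).

Applying $J$ to (\ref{tri:trunc}), we conclude that
\begin{align}\label{Jtrunc}
J(A')\cong\tau_{\le0}J(A),\qquad J(A'')\cong\tau_{\ge1}J(A).
\end{align}
By Step~\ref{step:cons}, both $A'$ and $A''$ lie in $\kK$. So $A'\in\kK^{\le0}$ and $A''\in\kK^{\ge1}:=\kK^{\ge0}[-1]$.

\begin{step}
Orthogonality and boundedness.
\end{step}
If $A\in\kK^{\le0}$, then $J(A'')=0$ by (\ref{Jtrunc}). By Step~\ref{step:cons} we have $A''=0$, so $A\in\uU$. Similarly, if $A\in\kK^{\ge1}$, then $A'=0$, so $\Hom(\uU,A)=0$. Therefore
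\begin{align*}
\Hom(\kK^{\le0},\kK^{\ge1})=0,
\end{align*}
and we have a t-structure. It is bounded because $J(A)$ is bounded for every $A\in\kK$. The functor $J$ is t-exact by definition, hence exact on the heart. It detects non-zero objects by Step~\ref{step:cons}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:glue}}\label{subsec:pf2}
\begin{proof}
Let $l=2\max_i n_i$. We choose a non-empty affine open subset $V\subset C\setminus T$ on which the vector bundles $W_0,\dots,W_l$ are trivial, and write $w_k=\rk W_k$.

\begin{sstep}\label{sstep:split}
There are integers $a_1,\dots,a_m,b\ge0$ such that, over $V$,
\begin{align*}
P_{2n_i}\oplus Q^{\oplus a_i}\cong\oO_X\oplus Q^{\oplus b}\qquad\text{for all } i.
\end{align*}
\end{sstep}
In this step, all objects are restricted to $X_V$. We claim that, for $0\le k\le l$,
\begin{align}\label{split}
P_k\oplus P_{k+1}\cong Q^{\oplus w_k}.
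\end{align}
The sequence (\ref{ext:Q}) splits, so $P_0$ is a direct summand of $Q$. Suppose that $P_k$ is a direct summand of a finite sum of copies of $Q$. Since the second arrow of (\ref{tri:W}) is split, the map
\begin{align*}
\Hom(Q,Q\otimes\pi^*W_k)\to\Hom(Q,P_k)
\end{align*}
is surjective. It remains surjective when the first argument $Q$ is replaced by $P_k$. So the identity of $P_k$ lifts, and the triangle (\ref{tri:P}) splits. This gives (\ref{split}). It also shows that $P_{k+1}$ is a direct summand of $Q^{\oplus w_k}$, so the claim follows by induction.

For $k+1\le l$, we apply (\ref{split}) twice and obtain
\begin{align*}
P_{k+2}\oplus Q^{\oplus w_k}\cong P_k\oplus P_{k+1}\oplus P_{k+2}\cong P_k\oplus Q^{\oplus w_{k+1}}.
\end{align*}
So each $P_{2n_i}$ becomes isomorphic to $P_0=\oO_X$ after adding copies of $Q$ to both. Adding further copies of $Q$, we can make the number $b$ the same for all $i$.

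\begin{sstep}
Gluing.
\end{sstep}
Suppose that $X=X'\cup X''$ is an open covering, and that objects $B'\in D\QCoh(X')$ and $B''\in D\QCoh(X'')$ are identified on $X'\cap X''$. Let $j'$, $j''$ and $j$ be the inclusions of $X'$, $X''$ and $X'\cap X''$ into $X$. The difference of the two restriction maps defines an object
\begin{align*}
\Cone\bigl(\dR j'_*B'\oplus\dR j''_*B''\to\dR j_*(B'|_{X'\cap X''})\bigr)[-1].
\end{align*}
By base change, it restricts to $B'$ on $X'$ and to $B''$ on $X''$.

We start with $R^{(0)}=\oO_X\oplus Q^{\oplus b}$. Suppose that $R^{(i-1)}$ has been constructed and is isomorphic to $R^{(0)}$ over $C\setminus T$. The subsets $C\setminus\{t_i\}$ and $V\cup\{t_i\}$ are open, they cover $C$, and their intersection is $V$. By Step~\ref{sstep:split}, we can glue $R^{(i-1)}$ over the first subset to $P_{2n_i}\oplus Q^{\oplus a_i}$ over the second. We call the result $R^{(i)}$.

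The object $R_n:=R^{(m)}$ has the two required local descriptions. It lies in $\kK$ by Lemma~\ref{lem:K}~(ii).
\end{proof}

\end{document}
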